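\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\Omo}{\Om_{\rm out}}
\newcommand{\Omi}{\Om_{\rm in}}
\newcommand{\ho}{h_{\rm out}}
\newcommand{\hi}{h_{\rm in}}
\newcommand{\ro}{\rho_{\rm out}}
\newcommand{\ri}{\rho_{\rm in}}
\newcommand{\wo}{w_{\rm out}}
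\newcommand{\wi}{w_{\rm in}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Reverse Faber-Krahn inequality for opposite signs]{Reverse Faber-Krahn inequality for planar doubly connected domains with Robin parameters of opposite signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among planar doubly connected domains with the same area and boundary lengths as an annulus of radii $r<R$, the annulus is known to maximize the first Robin eigenvalue if the inner and outer parameters satisfy $\hi\ho\ge0$. We go beyond this sign condition. Let $\la$ be the first eigenvalue of the annulus and
$\Theta=(\la+\hi^2+\hi/r)(\la+\ho^2-\ho/R)$.
For arbitrary parameters, the annulus is a strict local maximizer among Lipschitz domains if $\Theta>0$, and it is not a local maximizer if $\Theta<0$. For all radii, we prove global maximality, with a quadratic remainder, on an open set of parameters which contains the known range and enters both quadrants $\hi\ho<0$. If $r/R$ is below an absolute constant and $\hi\ge|\ho|$, the annulus is a global maximizer if and only if $\Theta\ge0$; the same holds for a range of negative $\hi$. Finally, for every pair with $\hi\ho<0$ the inequality fails for some radii.
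\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omi,\Omo\subset\R^2$ be bounded simply connected Lipschitz domains with $\overline{\Omi}\subset\Omo$, and put $\Om=\Omo\setminus\overline{\Omi}$. Given a pair
$h=(\hi,\ho)$ in $\mathcal H:=(-\infty,+\infty]^2\setminus\{(0,0)\}$, we study the problem
\begin{equation}\tag{$\mathcal{RR}$}
\left\{\begin{aligned}
-\Delta u&=\la u&&\text{in }\Om,\\
\pa_\nu u+\hi u&=0&&\text{on }\pa\Omi,\\
\pa_\nu u+\ho u&=0&&\text{on }\pa\Omo.
\end{aligned}\right.
\end{equation}
Here $\nu$ is the outer normal, and the value $+\infty$ stands for the Dirichlet condition. The lowest eigenvalue is
\begin{equation}\label{eq:ray}
\la_1(\Om)=\min_{v\ne0}\frac{\int_\Om|\nabla v|^2\dd x+\hi\int_{\pa\Omi}v^2\dd S+\ho\int_{\pa\Omo}v^2\dd S}{\int_\Om v^2\dd x}.
\end{equation}
The minimum is over \emph{admissible} functions, that is, $v\in H^1(\Om)$ vanishing on the Dirichlet components, and we use the convention $0\cdot\infty=0$.

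We write $B_s(z)$ for an open disk, $B_s=B_s(0)$, and $\A_{r,R}=B_R\setminus\overline{B_r}$. Area and length are denoted by $|\cdot|$ and $|\cdot|_1$. For $R>r>0$, let $\K_{r,R}$ be the class of all $\Om$ as above with
\[
|\Om|=|\A_{r,R}|,\qquad|\pa\Omi|_1=2\pi r,\qquad|\pa\Omo|_1=2\pi R.
\]
Our subject is the reverse Faber-Krahn inequality
\begin{equation}\tag{RFK}\label{RFK}
\la_1(\Om)\le\la_1(\A_{r,R})\quad\text{for all }\Om\in\K_{r,R}.
\end{equation}

The first result of this kind, for $\hi=0<\ho$, is due to \textsc{Payne \& Weinberger} \cite{PW}. \textsc{Hersch} \cite{H} treated $\hi=\ho=+\infty$ by means of the effectless cut of \textsc{Weinberger} \cite{W}. \textsc{Anoop, Bobkov, \& Ghosh} \cite[Theorem~1.2]{ABG} proved \eqref{RFK} for $C^{1,1}$ domains whenever $\hi\ho\ge0$, with no constraint on the length of a Neumann component. They left open the case $\hi\ho<0$ and the description of equality, see \cite[Section~5]{ABG}. For positive parameters, higher-dimensional versions under convexity assumptions were then given by \textsc{Amato, Gavitone, \& de Giovanni} \cite{AGG}, who consider axisymmetric domains and also discuss equality, and by \textsc{Anoop, Bobkov, Ghosh, \& Pochinka} \cite{ABGP}. A stability estimate for $\hi=0>\ho$ and convex $\Omo$ was found by \textsc{Cito, Paoli, \& Piscitelli} \cite{CPP}.

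For $\hi\ho<0$ we know of two groups of related results. \textsc{Krej\v{c}i\v{r}\'ik \& Lotoreichik} \cite{KL} considered the limiting case $\Omo=\R^2$, $\hi<0$. The case $\hi=+\infty$, $\la_1(\A_{r,R})=0$ is the Steklov-Dirichlet problem, which has been studied for spherical holes, see \cite{Ft,GPPS,HLS}. None of them covers the class $\K_{r,R}$.

\subsection{Main results}
The two boundary curves of $\Om\in\K_{r,R}$ have the same isoperimetric deficit
\[
D(\Om):=\pi r^2-|\Omi|=\pi R^2-|\Omo|\in[0,\pi r^2).
\]
Let $\de(\Om)$ be the least $t\ge0$ such that, for some $z\in\R^2$,
\begin{equation}\label{eq:delta}
B_{r-t}(z)\subset\Omi\subset B_{r+t}(z),\qquad B_{R-t}(z)\subset\Omo\subset B_{R+t}(z),
\end{equation}
where disks of nonpositive radius are empty. Thus $\de(\Om)=0$ only for translates of $\A_{r,R}$.

\begin{theorem}[RFK inequality beyond the sign condition]\label{thm:global}
For any $R>r>0$ there is an open set $\mathcal O\subset\mathcal H$, containing all $h\in\mathcal H$ with $\hi\ho\ge0$, with the following property. For each $h\in\mathcal O$ there is $c>0$ such that
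\begin{equation}\label{eq:strong}
\la_1(\Om)\le\la_1(\A_{r,R})-c\,\big(D(\Om)+\de(\Om)^2\big)
\end{equation}
for all $\Om\in\K_{r,R}$.
\end{theorem}

In particular, either parameter may have any nonzero value while the other has the opposite sign and is sufficiently small. The power of $\de$ is optimal, since the eigenvalue of an eccentric annulus is a smooth even function of the displacement.

How far one can go into the quadrants $\hi\ho<0$ is governed by
\[
\Theta:=\Theta_{\rm in}\Theta_{\rm out},\qquad
\Theta_{\rm in}:=\la_1(\A_{r,R})+\hi^2+\frac{\hi}{r},\qquad
\Theta_{\rm out}:=\la_1(\A_{r,R})+\ho^2-\frac{\ho}{R},
\]
where a factor equals $+\infty$ if its parameter does. We will see that $\hi\ho\ge0$ implies $\Theta>0$.

\begin{theorem}[Local criterion]\label{thm:local}
Let $R>r>0$ and $h\in\mathcal H$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\Theta>0$, then there are $c,\de_0>0$ such that \eqref{eq:strong} holds for all parameters in a neighborhood of $h$ and all $\Om\in\K_{r,R}$ with $\de(\Om)\le\de_0$.
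\item If $\Theta<0$, then $\la_1(B_R\setminus\overline{B_r(z)})>\la_1(\A_{r,R})$ for all small $z\ne0$.
\end{enumerate}
\end{theorem}

For small holes we obtain an exact global criterion, including the borderline case.

\begin{theorem}[Global criterion]\label{thm:small}
There is an absolute constant $\tau>0$ with the following property. Let $0<r\le\tau R$, and let $h\in\mathcal H$ satisfy
\begin{equation}\label{eq:range}
|\ho|\le|\hi|,\qquad\hi\ge-\frac1{2r\log(R/r)}.
\end{equation}
Then \eqref{RFK} holds if and only if $\Theta\ge0$. In that case, equality holds only for translates of $\A_{r,R}$.
\end{theorem}

\begin{remark}
Let $r\le\tau R$. For $\hi=+\infty$, Theorem~\ref{thm:small} decides \eqref{RFK} for every $\ho$. For any $\hi\in(0,+\infty]$, Theorems~\ref{thm:global} and~\ref{thm:small} give \eqref{RFK} in particular when
\[
\ho\ge-\frac1R\Big(\log\frac Rr+\frac1{r\hi}\Big)^{-1}.
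\]
Indeed, this means $\la_1(\A_{r,R})\ge0$, which for $\ho<0$ implies $\Theta>0$ and $|\ho|<\hi$, see \eqref{eq:ric}. The endpoint case says that the annulus maximizes the first Steklov-Robin and Steklov-Dirichlet eigenvalues in $\K_{r,R}$.
\end{remark}

Our last theorem shows that \eqref{RFK} cannot be extended to any pair of opposite signs for all radii. It also shows that neither $|\ho|\le|\hi|$ nor $r\le\tau R$ can be omitted from Theorem~\ref{thm:small}.

\begin{theorem}[Counterexamples]\label{thm:counter}
The inequality \eqref{RFK} fails in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\hi\ho<0$, and either $r$ is small enough, depending on $h$ and $R$, or $\hi=-\ho$;
\item $R>r>0$ are arbitrary, $\ho=+\infty$, and $\hi<0$ is suitably chosen;
\item $2R/\sqrt5<r<R$, $\hi=+\infty$, and $\ho=-1/(R\log(R/r))$.
\end{enumerate}
One has $\Theta<0$ in {\rm(i)}, but $\Theta>0$ in {\rm(ii)} and {\rm(iii)}.
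\end{theorem}

When $\hi\ho<0$, the eigenfunction of the annulus has no critical circle, so the cutting argument of \cite{ABG,H,W} is not available. We work with test functions instead. Theorem~\ref{thm:local} rests on a second variation in the spirit of \textsc{Fuglede} \cite{Fu}, carried out for curves which need not be graphs. Theorem~\ref{thm:global} follows from it by compactness, using a test function built from the interior parallels \cite{H,PW} of both boundary curves. Combining the two distance functions was proposed by \textsc{Gavitone \& Piscitelli} \cite{GP}; their function may be discontinuous, as noted in \cite{ABG}, and we glue differently. Theorem~\ref{thm:small} uses conformal transplantation near the hole, cf.\ \cite{PS}, and a fourth order estimate in the position of the hole.

Section~\ref{sec:aux} deals with the radial eigenfunction. Theorems~\ref{thm:local}, \ref{thm:global}, \ref{thm:small}, and~\ref{thm:counter} are proved, in this order, in Sections~\ref{sec:local}--\ref{sec:counter}. Section~\ref{sec:final} lists what remains open.

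\section{Auxiliary facts for annuli}\label{sec:aux}

From now on, $\A=\A_{r,R}$, $\la=\la_1(\A)$, and $(\rho,\vt)$ are polar coordinates. Let $U(\rho)$ be a positive first eigenfunction of $\A$, continued to $(0,\infty)$ as a solution of
\begin{equation}\label{eq:ode}
(\rho U')'=-\la\rho U.
\end{equation}
By Sturm-Liouville theory, $\la$ and the normalized $U\in C^\infty_{\rm loc}(0,\infty)$ depend continuously on $h\in\mathcal H$. The function $q=U'/U$ satisfies
\begin{equation}\label{eq:ric}
q'=-\la-q^2-q/\rho,\qquad q(r)=\hi,\qquad q(R)=-\ho.
\end{equation}
Put $E=U'^2+\la U^2$ and $P=\rho(UU''-U'^2)$. From \eqref{eq:ode} we get
\begin{equation}\label{eq:EP}
P=\rho U^2q'=-UU'-\rho E,\qquad E'=-2U'^2/\rho,\qquad P'=UU'/\rho.
\end{equation}
Hence $\Theta_{\rm in}$ and $\Theta_{\rm out}$ have the signs of $-P(r)$ and $-P(R)$, also in the Dirichlet case.

\begin{lemma}\label{lem:radial}
Let $h\in\mathcal H$.
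\begin{enumerate}[label={\rm(\roman*)}]
\item If $\hi\ho\ge0$, then $\la$ has the sign of $\hi+\ho$, $U'$ has exactly one zero $\si\in[r,R]$, $\la(U(\si)-U)>0$ on $[r,R]\setminus\{\si\}$, and $\Theta>0$.
\item If $\hi\ho<0$, then $U'$ has the sign of $\hi$ on $[r,R]$. Moreover, $\Theta\ge0$ if and only if $q$ is strictly monotone on $(r,R)$.
\item If $\Theta>0$, then $P\ne0$ on $[r,R]$, and there is $\si\in[r,R]$ such that $U(\si)>0$, $PU'<0$ on $[r,\si)$, and $PU'>0$ on $(\si,R]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $U'(r)$ and $-U'(R)$ have the signs of $\hi$ and $\ho$, and $\rho U'$ is monotone by \eqref{eq:ode}. This gives the claims on $\la$, $U'$, and $U$ in (i) and (ii). In case (i), \eqref{eq:EP} shows that $\la P$ is maximal at $\si$, where it equals $-\si\la^2U(\si)^2<0$. So $\Theta>0$, and (iii) holds with the same $\si$.

In case (ii), $P$ is strictly monotone. Thus $P(r)P(R)\ge0$ exactly when $q'$ does not change sign in $(r,R)$. If $\Theta>0$, then $PU'\ne0$ on $[r,R]$, and we take $\si=R$ if $PU'<0$ and $\si=r$ otherwise. At a Dirichlet endpoint, $PU'=-\rho U'^3$ is positive at $R$ and negative at $r$, so $\si$ is not such an endpoint.
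\end{proof}

\section{Domains close to the annulus}\label{sec:local}

\subsection{Preliminaries}
For $\Om\in\K_{r,R}$ and admissible $v$, let $\J(v)$ be the numerator in \eqref{eq:ray} minus $\la\int_\Om v^2\dd x$. Then
\begin{equation}\label{eq:J}
\J(v)\ge(\la_1(\Om)-\la)\int_\Om v^2\dd x.
\end{equation}
Put $\ri=r+\dist(\cdot,\Omi)$ and $\ro=R-\dist(\cdot,\R^2\setminus\Omo)$. The inequalities of \textsc{Sz.-Nagy} \cite{N} (see also \cite[Section~3.1]{ABG}) state that
\begin{equation}\label{eq:nagy}
|\{\ri=s\}|_1\le2\pi s\ \text{ for a.e. }s>r,\qquad|\{\ro=s\}|_1\le2\pi s\ \text{ for a.e. }s\in(0,R).
\end{equation}

Consider a sequence $\Om_j\in\K_{r,R}$ with $0<\de(\Om_j)\to0$, translated so that $z=0$ is optimal in \eqref{eq:delta}. We usually drop the index $j$ and put $\ep=(D+\de^2)^{1/2}$. Since $D\le2\pi R\de$, we have $\ep\to0$. For $f\in H^1(\mathbb S^1)$, let $W(f)=\int_0^{2\pi}(f'^2-f^2)\dd\vt$.

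\begin{lemma}\label{lem:blow}
Along a subsequence, $D/\ep^2\to\bar D$, and there are $a,b\in H^1(\mathbb S^1)$ such that $W(a),W(b)\le2\bar D$ and, uniformly in $\overline\Om$,
\begin{equation}\label{eq:ab}
\ri=\rho-\ep a(\vt)+o(\ep),\qquad\ro=\rho-\ep b(\vt)+o(\ep).
\end{equation}
Moreover, there is $C>0$ such that, for all $t\in(0,R-r)$,
\begin{equation}\label{eq:layer}
\int_{\{r<\ri<r+t\}}|\nabla(\ri-\rho)|^2\dd x+\int_{\{R-t<\ro<R\}}|\nabla(\ro-\rho)|^2\dd x\le Ct\ep^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $s\in[r,R]$, and let a set $K$ with $B_{s-\de}\subset K\subset B_{s+\de}$ have perimeter at most $2\pi s$ and outer normal $n$. As in \cite{FJ}, the divergence theorem gives
\begin{equation}\label{eq:excess}
\int_{\pa K}(1-\pa_n\rho)\dd S\le2\pi s-\int_K\frac{{\rm d}x}\rho=\frac{\pi s^2-|K|}s+\int_{K\triangle B_s}\Big|\frac1\rho-\frac1s\Big|\dd x,
\end{equation}
where $\pa K$ is the reduced boundary. The last integral is $O(\de^2)$.

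Take $K=\Omi$ and $s=r$. Parametrize $\pa\Omi$ counterclockwise with speed $r$ by $\theta\in[0,2\pi]$, starting at a point with $\vt=0$. Then
\[
\dot\vt=(r/\rho)\,\pa_n\rho,\qquad\dot\rho^2=r^2\big(1-(\pa_n\rho)^2\big)\le2r^2(1-\pa_n\rho).
\]
By \eqref{eq:excess}, $\dot\vt\to1$ in $L^1$, and $(\rho-r)/\ep$ is bounded in $H^1(\mathbb S^1)$. A subsequence converges weakly and uniformly to some $a$, so that $\rho=r+\ep a(\vt)+o(\ep)$ on $\pa\Omi$. The last integral in \eqref{eq:excess} is therefore $\frac{\ep^2}{2r}\int a^2\dd\vt+o(\ep^2)$, and weak lower semicontinuity yields $W(a)\le2\bar D$.

Let $x\in\overline\Om$. Moving from $x$ along the radius, we get $\ri\le\rho-\ep a(\vt)+o(\ep)$. A point $y\in\pa\Omi$ nearest to $x$ satisfies $|x|-|y|\le|x-y|\le|x|-|y|+O(\ep)$. The second inequality shows that the polar angle of $y$ is $\vt+o(1)$, and then the first one gives $\ri\ge\rho-\ep a(\vt)+o(\ep)$. The outer curve is treated in the same way.

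Finally, take $K=\{\ri<s\}$ or $K=\{\ro<s\}$. In both cases $\pi s^2-|K|\le CD$, by the Brunn-Minkowski inequality in the first case and by integrating \eqref{eq:nagy} in the second. For a.e.\ $s$, \eqref{eq:excess} applies with $n=\nabla\ri$ or $n=\nabla\ro$, and its right-hand side is $O(\ep^2)$. Since $|n-\nabla\rho|^2=2(1-\pa_n\rho)$, the coarea formula gives \eqref{eq:layer}.
\end{proof}

\subsection{Second variation}
Let, in addition, $h_j\to h$, where $\Theta>0$ at $h$. Denote by $\la_j,U_j,\J_j$ the objects corresponding to $h_j$, with $U_j\to U$. Take $\si$ from Lemma~\ref{lem:radial}(iii) for $h$, and put
\[
\varphi_0=-U'(\rho)a(\vt)\ \text{ for }\rho<\si,\qquad\varphi_0=-U'(\rho)b(\vt)\ \text{ for }\rho\ge\si.
\]
If $\si=R$, the first formula is used for all $\rho$, and if $\si=r$, the second one. In the remaining case $U'(\si)=0$. Hence $\varphi_0$ is always continuous and of class $H^1$ near $\overline\A$. Let $\Psi$ be the space of smooth functions on $\R^2$ vanishing near $\pa\A\setminus\pa B_\si$. For $\varphi\in\varphi_0+\Psi$, define
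\begin{gather*}
Q(\varphi)=\int_\A(|\nabla\varphi|^2-\la\varphi^2)\dd x+T_R(b)-T_r(a),\\
T_s(f)=E(s)\bar D+s\int_0^{2\pi}\big(-U'(s)U''(s)f^2+2U''(s)fy-q(s)y^2\big)\dd\vt,
\end{gather*}
where $y=U'(s)f+\varphi(s,\cdot)$. Note that $y=0$ unless $s=\si$, and that $q(\si)$ is finite.

\begin{lemma}\label{lem:second}
For every $\varphi\in\varphi_0+\Psi$ there are uniformly bounded admissible functions $v_j$ on $\Om_j$ with $\J_j(v_j)/\ep^2\to Q(\varphi)$.
\end{lemma}
\begin{proof}
We first correct $\varphi$ near the boundary. If $\si\ne r$, let $g=(U_j(\ri)-U_j(\rho))/\ep$. By \eqref{eq:ab}, $g-\varphi\to0$ uniformly in the part of $\overline\Om$ lying in a fixed neighborhood of $\pa B_r$, and $|\nabla g|\le C(1+|\nabla(\ri-\rho)|/\ep)$. Choose $t=t_j\to0$ so slowly that $\sup|g-\varphi|^2=o(t)$ there, and add to $\varphi$ the function
\[
\big(1-(\ri-r)/t\big)_+\,(g-\varphi).
\]
Its support in $\overline\Om$ has area $O(t)$, so by \eqref{eq:layer} it tends to zero uniformly and in the norm of $H^1(\Om)$. If $\si\ne R$, make the analogous correction with $\ro$. Call the result $\varphi_j$, and put $v_j=U_j+\ep\varphi_j$.

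Let $\Gamma$ be the boundary curve close to $\pa B_s$, $s\in\{r,R\}$. On $\Gamma$ we have $v_j=U_j(s)+\ep y_j$, where $y_j=0$ if $s\ne\si$, and $y_j=y(\vt)+o(1)$ otherwise. In particular, $v_j$ is admissible for large $j$.

Now drop the index from $U_j$, $\la_j$, and the associated $q$ and $E$. Since $\Delta U+\la U=0$ in $\Om$, Green's formula gives
\[
\J_j(v_j)=\ep^2\int_\Om(|\nabla\varphi_j|^2-\la\varphi_j^2)\dd x+I_R-I_r,\qquad
I_s=\int_\Gamma\big((2v_j-U)\pa_nU-q(s)v_j^2\big)\dd S,
\]
where $n$ points out of the region enclosed by $\Gamma$. The integral over $\Om$ converges to the one in $Q(\varphi)$. Let $H(\rho)=\rho U'(\rho)(2U(s)-U(\rho))$. Using $\pa_n\rho\dd S=\rho\dd\vt$ and $|\Gamma|_1=2\pi s$, we get, also in the Dirichlet case,
\[
I_s=\oint_\Gamma(H(\rho)-H(s))\dd\vt+2\ep\int_\Gamma y_j\big(U'(\rho)\pa_n\rho-U'(s)\big)\dd S-\ep^2q(s)\int_\Gamma y_j^2\dd S.
\]
By \eqref{eq:ode}, $H'=-\rho\big(U'^2+\la U(s)^2-\la(U-U(s))^2\big)$. Hence, on $\Gamma$,
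\[
H(\rho)-H(s)=-\tfrac12E(s)(\rho^2-s^2)-sU'(s)U''(s)(\rho-s)^2+O(\ep^3).
\]
We also have $\frac12\oint_\Gamma(\rho^2-s^2)\dd\vt=-D$, and $\int_\Gamma(1-\pa_n\rho)\dd S=O(\ep^2)$ by \eqref{eq:excess}. Together with \eqref{eq:ab}, this gives $I_r/\ep^2\to T_r(a)$ and $I_R/\ep^2\to T_R(b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}(i)}
If the assertion is false, there are $h_j\to h$ and $\Om_j\in\K_{r,R}$ with $0<\de(\Om_j)\to0$ such that, for the parameters $h_j$,
\begin{equation}\label{eq:contra}
\la_1(\Om_j)>\la_j-\big(D(\Om_j)+\de(\Om_j)^2\big)/j.
\end{equation}
By \eqref{eq:J} and Lemma~\ref{lem:second}, $Q\ge0$ on $\varphi_0+\Psi$.

Let us compute $Q(\varphi_0)$. Since $(\rho U'')'=U'/\rho-\la\rho U'$, any function $g=U'(\rho)f(\vt)$ satisfies
\[
\int_{\A_{s_1,s_2}}(|\nabla g|^2-\la g^2)\dd x=\big[\rho U'U''\big]_{s_1}^{s_2}\int_0^{2\pi}f^2\dd\vt+W(f)\int_{s_1}^{s_2}\frac{U'^2}\rho\dd\rho.
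\]
At an endpoint $s\ne\si$, the boundary term cancels the integral in $T_s$. If $\si=R$, then $y=U'(R)(b-a)$, and these two terms add up to $q(R)P(R)\int(a-b)^2\dd\vt$. If $\si=r$, they add up to $-q(r)P(r)\int(a-b)^2\dd\vt$. By \eqref{eq:EP} and Lemma~\ref{lem:radial}(iii), in all cases
\[
Q(\varphi_0)=(W(a)-2\bar D)\int_r^\si\frac{U'^2}\rho\dd\rho+(W(b)-2\bar D)\int_\si^R\frac{U'^2}\rho\dd\rho-|q(\si)P(\si)|\int_0^{2\pi}(a-b)^2\dd\vt.
\]
The three terms are nonpositive. So each of them vanishes, and $\varphi_0$ minimizes $Q$ on $\varphi_0+\Psi$.

Interior variations show that $\varphi_0$ is a smooth solution of $\Delta\varphi_0+\la\varphi_0=0$ in $\A$. Note that $(\Delta+\la)(U'f)=U'(f''+f)/\rho^2$. If $\si>r$, we obtain $a''+a=0$ and $2\bar D=W(a)=0$. If $\si<R$, the same holds for $b$.

We claim that $a=b$. For $r<\si<R$ this follows from the continuity of $\pa_\rho\varphi_0$, because $\si U(\si)U''(\si)=P(\si)\ne0$. For $\si\in\{r,R\}$, the first variation of $Q$ in a direction $\psi\in\Psi$ equals
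\[
\frac{2P(\si)}{U(\si)}\int_0^{2\pi}(b-a)\,\psi(\si,\vt)\dd\vt,
\]
and it must vanish, so again $a=b$.

Thus $\bar D=0$ and $a=b=\xi\cdot(\cos\vt,\sin\vt)$ for some $\xi\in\R^2$. By \eqref{eq:ab}, the boundary curves lie within $o(\ep)$ of $\pa B_r(\ep\xi)$ and $\pa B_R(\ep\xi)$. Therefore $\ep^2=D+\de^2=o(\ep^2)$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:local}(ii)}
By Lemma~\ref{lem:radial}, $\hi\ho<0$. Let $s\in\{r,R\}$ be the radius of the circle carrying the negative parameter, and let $s'$ be the other radius. Let $\Om_t$ be obtained from $\A$ by moving $\pa B_s$ by the vector $(t,0)$. On $\pa B_s$ the Robin operator is $\mathcal Bf=\pm(f'(s)-q(s)f(s))$, where $\pm$ is the sign of $s-s'$.

For $k=1,2$, let $Z_k$ solve $Z''+Z'/\rho+(\la-k^2/\rho^2)Z=0$ with the same Cauchy data at $s'$ as $U$. Since $(\rho U^2(Z_k/U)')'=k^2UZ_k/\rho$, the ratio $Z_k/U$ grows from $1$ as $\rho$ goes from $s'$ to $s$, and $\mathcal BZ_k>0$. The function $Y=Z_1'+Z_1/\rho$ satisfies $Y'=-\la Z_1$ and solves \eqref{eq:ode}. So $\rho(UY'-U'Y)$ is constant, and evaluation at $s'$ shows that it equals $P(s')$. Consequently,
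\[
\mathcal BY=\pm\frac{P(s')}{sU(s)},\qquad\mathcal BU'=\pm\frac{P(s)}{sU(s)}.
\]
The function $u_t=U+\kappa_1tZ_1\cos\vt+\kappa_2t^2Z_2\cos2\vt$ solves $\Delta u_t+\la u_t=0$ and is positive in $\Om_t$ for small $t$. Near $\pa B_s$, in the $C^1$ sense,
\[
u_t(x+(t,0))=U+t(U'+\kappa_1Z_1)\cos\vt+t^2\Big(\frac{\kappa_1}2Y-\frac\la4U+(\kappa_2Z_2+X)\cos2\vt\Big)+O(t^3),
\]
where $X(\rho)$ does not depend on $\kappa_2$. With $\kappa_1=-\mathcal BU'/\mathcal BZ_1$ and $\kappa_2=-\mathcal BX/\mathcal BZ_2$, the Robin datum of $u_t$ on the moved circle is
\[
\beta_t=-\frac{P(r)P(R)}{2s^2U(s)^2\,\mathcal BZ_1}\,t^2+O(t^3),
\]
which is positive for small $t\ne0$. On the other circle, $u_t$ satisfies the boundary condition exactly. If $\phi>0$ is the first eigenfunction of $\Om_t$, Green's formula gives
$(\la_1(\Om_t)-\la)\int_{\Om_t}\phi u_t\dd x=\int\phi\beta_t\dd S>0$.\qed

\section{Crossing the sign condition}\label{sec:global}

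\subsection{Preliminaries}
We identify $\R^2$ with $\mathbb C$. The next lemma comes from Hurwitz's proof of the isoperimetric inequality.

\begin{lemma}\label{lem:hur}
A Jordan curve of length $2\pi$ enclosing the area $\pi-D$ has an arclength parametrization $\gamma(\theta)=z+e^{i\theta}+\zeta(\theta)$ with $\|\zeta\|_{H^1}\le C\sqrt D$ and $|\hat\zeta_0|+|\hat\zeta_1|+|\hat\zeta_2|\le CD$. Here $\hat\zeta_k$ are the Fourier coefficients and $C$ is absolute.
\end{lemma}
\begin{proof}
Write $\gamma=\sum c_ke^{ik\theta}$, with positive orientation and the starting point chosen so that $c_1\ge0$, and put $z=c_0$. Then $\sum k^2|c_k|^2=1$ and $\sum(k^2-k)|c_k|^2=D/\pi$. Hence
\[
0\le1-c_1\le1-c_1^2=\sum_{k\ne0,1}k^2|c_k|^2\le2D/\pi.
\]
The identity $|\gamma'|^2=1$ gives $\sum k(k+1)c_{k+1}\bar c_k=0$. So $|c_1c_2|\le D/\pi$, and $|c_2|\le|c_1c_2|+1-c_1\le CD$.
\end{proof}

Put $\F(v)=|\nabla v|^2+\la(1-v^2)$. The form $\J$ of the annulus vanishes at $U$, so the constraints defining $\K_{r,R}$ give
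\begin{equation}\label{eq:JF}
\J(v)=\int_\Om\F(v)\dd x-\int_\A\F(U)\dd x+\hi\int_{\pa\Omi}(v^2-U(r)^2)\dd S+\ho\int_{\pa\Omo}(v^2-U(R)^2)\dd S.
\end{equation}

For the rest of this section, let $\hi\ho\ge0$, take $\si$ from Lemma~\ref{lem:radial}(i), and normalize $U(\si)=1$.

\begin{lemma}\label{lem:glue}
Let $w_1,w_2\ge0$ be Lipschitz functions with $\la(1-w_i)\ge0$, $w_1=U(r)$ on $\pa\Omi$, and $w_2=U(R)$ on $\pa\Omo$. Put $v=\min\{w_1,w_2\}$ if $\la>0$, and $v=\max\{w_1,w_2\}$ if $\la<0$. Then $v$ is admissible and
\[
\J(v)\le\int_\Om\max\{\F(w_1),\F(w_2)\}\dd x-\int_\A\F(U)\dd x.
\]
\end{lemma}
\begin{proof}
The nonzero parameters have the sign of $\la$. Hence $v$ vanishes on the Dirichlet components, and the boundary terms in \eqref{eq:JF} are nonpositive. At almost every point, $\F(v)$ equals $\F(w_1)$ or $\F(w_2)$.
\end{proof}

The basic choice is $\wi=U(\min\{\ri,\si\})$ and $\wo=U(\max\{\ro,\si\})$. The densities $\F(\wi)$ and $\F(\wo)$ are nonnegative, so \eqref{eq:nagy} and the coarea formula yield
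\begin{equation}\label{eq:web}
\int_{\R^2\setminus\Omi}\F(\wi)\dd x\le\int_{\A_{r,\si}}\F(U)\dd x,\qquad
\int_{\Omo}\F(\wo)\dd x\le\int_{\A_{\si,R}}\F(U)\dd x.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:global}}
It suffices to prove \eqref{eq:strong} in a neighborhood of a given $h$ with $\hi\ho\ge0$. If this fails, there are $h_j\to h$ and $\Om_j\in\K_{r,R}$ satisfying \eqref{eq:contra}. We show that $\de(\Om_j)\to0$ along a subsequence. This contradicts Theorem~\ref{thm:local}(i), since $\Theta>0$ at $h$.

Below, $\la$, $U$, and $\J$ refer to the limit parameters $h$. As $D$ and $\de$ are bounded on $\K_{r,R}$, \eqref{eq:J} and \eqref{eq:contra} imply
\begin{equation}\label{eq:liminf}
\liminf\J(v_j)\ge0
\end{equation}
for any uniformly bounded $v_j$ on $\Om_j$ which are admissible for $h$. Indeed, such $v_j$ are eventually admissible for $h_j$, and $\J_j(v_j)-\J(v_j)\to0$. After translations and passing to a subsequence, the arclength parametrizations of both boundary curves converge uniformly, and $\ri$, $\ro$ converge locally uniformly.

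\smallskip
\underline{Step 1: $D\to0$.} Suppose first that $\si>r$. Let $\bar\rho=\lim\ri$ and $G=\{r<\bar\rho<\si\}$. In $G$, the function $\bar\rho-r$ is the distance to the limit inner curve. For $\psi\in C_c^\infty(G)$, small $|t|$, and large $j$, Lemma~\ref{lem:glue} applies to $\wi+t\psi$ and $\wo$. Bounding the maximum by the sum and using \eqref{eq:web} and \eqref{eq:liminf}, we get
\[
0\le\liminf\int_G\big(\F(\wi+t\psi)-\F(\wi)\big)\dd x=2t\int_G(\nabla w\cdot\nabla\psi-\la w\psi)\dd x+O(t^2),
\]
where $w=U(\bar\rho)$ is the weak $H^1(G)$ limit of $\wi$. Thus $\Delta w+\la w=0$ in $G$. Since $U'\ne0$ on $(r,\si)$, the function $\bar\rho$ is smooth in $G$, with $|\nabla\bar\rho|=1$, and \eqref{eq:ode} gives $\Delta\bar\rho=1/\bar\rho$.

For $s\in(r,\si)$, a component of the compact curve $\{\bar\rho=s\}$ therefore has constant curvature $1/s$. It is a circle of radius $s$ with outer normal $\nabla\bar\rho$. As $x$ runs over it, the nearest points $x-(s-r)\nabla\bar\rho(x)$ of the limit curve fill a circle of radius $r$. The limit curve is closed and has length at most $2\pi r$, so it is this circle traversed once. By considering winding numbers, we get $|\Omi|\to\pi r^2$.

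If $\si=r$, apply the same argument to $\bar\rho=\lim\ro$ and $G=\{\si<\bar\rho<R\}$. This set is nonempty, because $|\A|\le|\Omo|\le2\pi R\max(R-\ro)$ by \eqref{eq:nagy}. We obtain $|\Omo|\to\pi R^2$.

\smallskip
\underline{Step 2: $\de\to0$.} By Step 1 and Lemma~\ref{lem:hur}, the limit curves are circles $\pa B_r(z_1)$ and $\pa B_R(z_2)$, traversed once, with $B_r(z_1)\subset B_R(z_2)$. Let $F_1=\F(U)(\cdot-z_1)$ on $z_1+\A_{r,\si}$ and $F_2=\F(U)(\cdot-z_2)$ on $z_2+\A_{\si,R}$, both extended by zero. Lemma~\ref{lem:glue} for $\wi,\wo$, together with \eqref{eq:liminf} and dominated convergence, gives
\[
\int_{B_R(z_2)\setminus B_r(z_1)}\max\{F_1,F_2\}\dd x\ge\int_{\R^2}(F_1+F_2)\dd x.
\]
Each $F_i$ is positive on its annulus. So, up to null sets, the two annuli are disjoint and contained in $B_R(z_2)\setminus B_r(z_1)$. It follows that $B_\si(z_1)\subset B_\si(z_2)$. Hence $z_1=z_2$ and $\de\to0$.\qed

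\section{Small holes}\label{sec:small}

In view of Theorems~\ref{thm:global} and~\ref{thm:local}(ii), it remains to prove the inequality and its equality case in Theorem~\ref{thm:small} when $\hi\ho<0$ and $\Theta\ge0$. We assume this throughout the section. By Lemma~\ref{lem:radial}(ii) and \eqref{eq:range}, $|q|$ is then decreasing. We scale to $R=1$, normalize $U(1)=1$, and put
\[
\ell=\log(1/r),\qquad p=|\ho|,\qquad m=r|U'(r)|>0.
\]
Unless stated otherwise, $c,C>0$ are absolute constants, and $r$ is below an absolute constant.

\subsection{Preliminaries}

\begin{lemma}\label{lem:apriori}
We have $p+|\la|\le Cm$ and $m\le C/\ell$. Moreover, on $[r,3]$,
\[
|U|\le C,\qquad|\rho U'-rU'(r)|\le Cm\rho^2,\qquad|U-1|\le Cm|\log\rho|.
\]
\end{lemma}
\begin{proof}
Let $y=\rho|q|$. We use $|q|\ge p$, $(\rho q)'=-\rho(\la+q^2)$, and
\begin{equation}\label{eq:flux}
\rho U'(\rho)=rU'(r)-\la\int_r^\rho sU(s)\dd s.
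\end{equation}
Write $I=\int_r^1sU\dd s$.

\underline{Case $\hi>0$.} Here $0\le U\le1$, and $q'(1)\le0$ means $\la\ge-p-p^2$. Thus $y'\le p\rho$, and $y(1)=p$ gives $y\ge p/2$. Therefore
\[
(1/y)'=1/\rho+\la\rho/y^2\ge1/\rho-4\rho(1+1/p).
\]
Integration over $(r,1)$ yields $3/p\ge\ell-2$. So $p\le1/2$ and $\la\ge-3p/2$. By \eqref{eq:flux}, $m=p+\la I$. If $\la\le0$, then $m\ge p/4$, as $I\le1/2$. If $\la>0$, then $U$ is concave and $I\ge c$. In both cases $p+|\la|\le Cm$. Now \eqref{eq:flux} gives $1\ge\int_r^1U'\dd\rho\ge m(\ell-C)$.

\underline{Case $\hi<0$.} Here $q'(1)\ge0$ gives $\la\le p$. Thus $y'\le y+y^2/\rho$, that is, $(e^\rho/y)'\ge-e^\rho/\rho$. Since $1/y(r)\ge2\ell$ by \eqref{eq:range}, we get $y\le C/\ell$. Hence $1\le U\le\rho^{-C/\ell}\le C$ on $[r,1]$, $m\le C/\ell$, and $1/4\le I\le3/4$. The relations $p=m+\la I$ and $\la\le p$ now give $p+|\la|\le Cm$.

In both cases $U$ is bounded on $[r,1]$, and on $[1,3]$ by \eqref{eq:ode}. The remaining estimates follow from \eqref{eq:flux}.
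\end{proof}

The modulus of a ring domain is $\mu=2\pi/\int|\nabla\omega|^2\dd x$, where $\omega$ is harmonic with the values $0$ and $1$ on the inner and outer boundary. The inequality of \textsc{Carleman} \cite{C} states that the areas $A_0<A_1$ enclosed by the two curves satisfy $A_1\ge e^{2\mu}A_0$. The next lemma is a quantitative form of the classical bound of the logarithmic capacity by the perimeter, cf.\ \cite{PS}.

\begin{lemma}\label{lem:mod}
There is an absolute $M\ge8$ such that, after a translation, $\Omi\subset B_{2r}$ and the modulus of $B_{Mr}\setminus\overline{\Omi}$ satisfies $\mu\ge\log M+D/(24\pi r^2)$. If $D=0$, this translation gives $\Omi=B_r$.
\end{lemma}
\begin{proof}
By scaling, let $r=1$. Translate $\Omi$ so that the conformal map of $\{|w|>1\}$ onto its exterior is $f(w)=\kappa w+\sum_{k\ge1}f_kw^{-k}$, $\kappa>0$. We use the following standard facts, see \cite{Po}: $\Omi\subset B_{2\kappa}$; $|\Omi|=\pi(\kappa^2-\sum k|f_k|^2)$; $f'$ is in the Hardy class $H^1$, with $\int_0^{2\pi}|f'(e^{i\theta})|\dd\theta=|\pa\Omi|_1$; and the Green function $g=\log|f^{-1}|$ satisfies
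\[
g=\log\frac\rho\kappa+\tilde g,\qquad\tilde g(x)=\frac1{2\pi}\int_0^{2\pi}\log\Big|1-\frac{f(e^{i\theta})}x\Big|\dd\theta\quad\text{for }|x|>2\kappa.
\]
Write $\sqrt{f'}=\sqrt\kappa+\sum_{k\ge2}s_kw^{-k}$. Then $\alpha:=\sum|s_k|^2=1-\kappa$, and $-kf_k=2\sqrt\kappa\,s_{k+1}+\sum_{i+l=k+1}s_is_l$. The last sum has at most $k$ terms, so $\sum k|f_k|^2\le8\alpha+2\alpha^2\le10\alpha$. Hence $D\le12\pi\alpha$.

The integral defining $\tilde g$ vanishes if $f(e^{i\theta})$ is replaced by $\kappa e^{i\theta}$. Therefore $|\tilde g|+\rho|\nabla\tilde g|\le C\sqrt\alpha/\rho$ for $\rho\ge4$. Also, $\tilde g$ has zero mean on circles centered at $0$. Let $g_1=g$ for $\rho\le M/2$, and $g_1=\log(\rho/\kappa)+(2-2\rho/M)\tilde g$ for $M/2\le\rho\le M$. Then $g_1=L:=\log(M/\kappa)$ on $\pa B_M$. We apply Green's formula in $B_{M/2}\setminus\overline{\Omi}$ and integrate directly in $\A_{M/2,M}$. The terms linear in $\tilde g$ vanish, and we get $\int|\nabla g_1|^2\dd x\le2\pi(L+C\alpha M^{-2})$. By Dirichlet's principle,
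\[
\mu\ge\frac{L^2}{L+C\alpha M^{-2}}\ge L-C\alpha M^{-2}\ge\log M+\frac\alpha2
\]
for large $M$, since $L\ge\log M+\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
Place $\Om\in\K_{r,1}$ as in Lemma~\ref{lem:mod}, so that $|\ri-\rho|\le3r$. Parametrize $\pa\Omo$ by $\gamma=z+e^{i\theta}+\zeta$ as in Lemma~\ref{lem:hur}. Since $D\le\pi r^2$, we have $|\zeta|\le Cr$. If $D=0$ and $z=0$, then $\Om=\A$. Otherwise we find an admissible $v$ with $\J(v)<0$, which suffices by \eqref{eq:J}. A small absolute constant $\eta$ will be fixed in Case 1, and then $r$ is taken small depending on $\eta$.

\smallskip
\underline{Case 1: $|z|\ge1-\eta$.} Take $v=U(\min\{\ri,1\})$. The half-plane $\Pi=\{x\cdot z<-2\eta|z|\}$ does not meet $\Omo$. By Lemma~\ref{lem:apriori}, $|\nabla v|\ge m/(4\rho)$ in $\Pi\cap B_c$. Hence \eqref{eq:nagy} gives
\[
\int_\Om|\nabla v|^2\dd x-\int_\A|\nabla U|^2\dd x\le-\int_\Pi|\nabla v|^2\dd x\le m^2\big(C-c\log(1/\eta)\big).
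\]
Again by \eqref{eq:nagy} and Lemma~\ref{lem:apriori},
$|\la|\int_\Om|1-v^2|\dd x\le|\la|\int_\A|1-U^2|\dd x\le Cm^2$.
Finally, $|z+e^{i\theta}|\le C\ri(\gamma(\theta))$, so
\[
p\int_{\pa\Omo}|v^2-1|\dd S\le Cm^2\int_0^{2\pi}\log_+\frac C{|z+e^{i\theta}|}\dd\theta\le Cm^2.
\]
By \eqref{eq:JF}, $\J(v)\le m^2(C-c\log(1/\eta))$. We fix $\eta$ so that this is negative.

\smallskip
\underline{Case 2: $|z|<1-\eta$.} Constants may now depend on $\eta$. Let $r$ be so small that $Mr<\eta/2$ and $|\zeta|<\eta/2$. Let $\omega$ be the harmonic function defining the modulus $\mu$ of $G=B_{Mr}\setminus\overline{\Omi}$. Take $v=U(rM^\omega)$ in $G$ and $v=U(\rho)$ in $\Om\setminus G$. By \eqref{eq:JF} and Stokes' formula,
\begin{equation}\label{eq:split}
\J(v)=\int_G\F(v)\dd x-\int_{\A_{r,Mr}}\F(U)\dd x+m^2\,\mathcal G(\gamma),
\end{equation}
where
\begin{gather*}
\mathcal G(\gamma)=\int_0^{2\pi}\Big(\operatorname{Im}\frac{\gamma'}\gamma\int_1^{|\gamma|}f_1(s)\,s\dd s+f_2(|\gamma|)\Big)\dd\theta,\\
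f_1=m^{-2}\F(U),\qquad f_2=m^{-2}\ho(U^2-1).
\end{gather*}

\emph{The shape of the hole.} By the coarea formula and Lemmas~\ref{lem:apriori} and~\ref{lem:mod},
\[
\int_G|\nabla v|^2\dd x=\frac{\log M}\mu\int_{\A_{r,Mr}}|\nabla U|^2\dd x\le\int_{\A_{r,Mr}}|\nabla U|^2\dd x-\frac{cm^2D}{r^2}.
\]
The curve $\{rM^\omega=s\}$ splits $G$ into two rings of moduli at least $\log(s/r)$ and $\log(Mr/s)$. By Carleman's inequality, the area it encloses lies between $(\pi r^2-D)s^2/r^2$ and $\pi s^2$. So the distribution functions of $rM^\omega$ in $G$ and of $\rho$ in $\A_{r,Mr}$ differ by at most $M^2D$. On $[r,Mr]$, both the size and the variation of $\la(1-U^2)$ are at most $Cm^2\ell$. Integrating by parts, we conclude that
\begin{equation}\label{eq:inner}
\int_G\F(v)\dd x-\int_{\A_{r,Mr}}\F(U)\dd x\le m^2D\,(C\ell-c/r^2).
\end{equation}

\emph{The position of the hole.} Let $V=(U-1)/(rU'(r))$ and $\beta=-\la/(2rU'(r))$, so that $|\beta|\le C$. By \eqref{eq:flux} and Lemma~\ref{lem:apriori}, $V=\log\rho+\beta(\rho^2-1)/2+o(1)$. Here and below, $o(1)$ refers to $r\to0$, is uniform in $h$, and holds in every $C^k([\eta/2,3])$. Moreover,
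\[
f_1=V'^2+4\beta V+o(1),\qquad f_2=-2(1+\beta)V+o(1).
\]
So $f_1,f_2$ are bounded in each $C^k([\eta/2,3])$. Up to $o(1)$, both $f_1-\rho^{-2}$ and $f_2$ are linear combinations of $1$, $\log\rho$, and $\rho^2$.

Consider the even function $g(t)=\mathcal G(t+e^{i\theta})$ for real $|t|\le1-\eta$. It vanishes at $0$ and differs by a constant from
\[
\int_{B_1(t)\setminus B_{\eta/2}}f_1\dd x+\int_{\pa B_1(t)}f_2\dd S.
\]
For $1$, $\log\rho$, and $\rho^2$, both integrals are polynomials in $t$ of degree at most two. The term $\rho^{-2}$ contributes $\pi\log(1-t^2)$ plus a constant, since the two parts of any chord of $B_1(t)$ through the origin have the product $1-t^2$. Hence $g^{(4)}\le-12\pi+o(1)$. The second derivative at $0$ can be computed exactly:
\[
g''(0)=\pi\big(f_1'(1)+\Delta f_2(1)\big)=2\pi m^{-2}U'(1)P(1)\le0,
\]
where the sign holds because $|q|$ decreases. Taylor's formula now gives $g(t)\le-t^4$ for small $r$.

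\emph{The shape of the outer curve.} The integrand of $\mathcal G$ is affine in $\gamma'$, with smooth coefficients. Expanding in $\zeta$ and integrating by parts, we get
\[
\mathcal G(\gamma)=g(|z|)+\operatorname{Re}\int_0^{2\pi}\overline{N(z,\theta)}\,\zeta(\theta)\dd\theta+O(\|\zeta\|_{H^1}^2),
\]
where $N$ is smooth with uniformly bounded derivatives. Rotation invariance gives $N(z,\theta)=e^{i\theta}N(e^{-i\theta}z,0)$. Thus $N=n_0e^{i\theta}+n_1z+n_2\bar ze^{2i\theta}+O(|z|^2)$ with bounded $n_0,n_1,n_2$. By Lemma~\ref{lem:hur},
\begin{equation}\label{eq:outer}
\mathcal G(\gamma)\le-|z|^4+C|z|^2\sqrt D+CD\le-\tfrac12|z|^4+CD.
\end{equation}

Combining \eqref{eq:split}--\eqref{eq:outer}, we obtain $\J(v)\le-cm^2(D/r^2+|z|^4)<0$ for small $r$.\qed

\section{Counterexamples}\label{sec:counter}

\subsection{Proof of Theorem~\ref{thm:counter}(i)}
By Theorem~\ref{thm:local}(ii), it suffices to show that $\Theta<0$. If $\hi=-\ho$, then $q(r)=q(R)$, and Lemma~\ref{lem:radial}(ii) applies.

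Now fix $h$ and $R$, and let $r\to0$. Then $\la$ tends to the first eigenvalue $\la_0$ of $B_R$ with the parameter $\ho$. The upper bound holds because a point has zero capacity. For the lower bound, extend $U$ to $B_r$ by a constant and use $rU(r)^2\le Cr\log(R/r)\|U\|_{H^1(\A)}^2$. In particular, $\Theta_{\rm in}$ has the sign of $\hi$ for small $r$.

For the first eigenfunction $U_0$ of $B_R$, \eqref{eq:EP} gives
\begin{equation}\label{eq:disk}
P_0(\rho)=\int_0^\rho U_0U_0'\,\frac{{\rm d}s}s,
\end{equation}
which has the sign of $-\ho$ on $(0,R]$. Hence $\la_0+\ho^2-\ho/R$ has the sign of $\ho$ if $\ho$ is finite. So $\Theta_{\rm out}$ has the sign of $\ho$ for small $r$, which is trivially true for $\ho=+\infty$ as well.\qed

\subsection{Proof of Theorem~\ref{thm:counter}(ii), (iii)}
In both examples we hide the curve with the negative parameter next to the Dirichlet one. For $0<s<L\le R$ and a large integer $N$, let
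\[
S(s,L)=\big\{\rho<s+\kappa\dist(\vt,\tfrac{2\pi}N\mathbb Z)\big\},
\]
where $\kappa\in(0,L)$ is the unique number for which the perimeter equals $2\pi L$. With $\eta=\pi R/N$, we have $B_s\subset S(s,L)\subset B_{s+\eta}$, and ${\rm d}S\le C\dd\vt$ on the boundary. Constants below do not depend on $N$.

(ii) Let $U=J_0(j_0\rho/R)$, where $j_0$ is the first zero of the Bessel function $J_0$, and choose $\hi=q(r)<0$. Then $\la=j_0^2/R^2$, and $\Theta>0$ by \eqref{eq:disk}. Fix $s\in(0,r)$ with $2\pi R-11s>\sqrt{4\pi|\A|}$, and put
\[
\Omi=S(s,r),\qquad\Omo=B_{s+2\eta}\cup\{0<x_1\le2s,\ |x_2-s/2|<\eta\}\cup\Sigma.
\]
Here $\Sigma\subset\{x_1>2s\}$ is an open stadium with a flat side centered at $(2s,s/2)$. A stadium can have any perimeter $L_0$ and area $A_0$ with $L_0^2>4\pi A_0$, and its flat sides then have length $\frac12\sqrt{L_0^2-4\pi A_0}$. The disk and the strip use a length of at most $11s$ and contribute $O(\eta)$ to $|\Om|$. So for small $\eta$ we can choose $\Sigma$ such that $\Om\in\K_{r,R}$.

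Each ray from the origin meets $T=\Om\cap\{x_1<2s\}$ in at most two segments. They have length $O(\eta)$, and each has an endpoint on $\pa\Omo$. Integrating along them, we get for admissible $v$
\[
\int_{\pa\Omi}v^2\dd S\le C\eta\int_\Om|\nabla v|^2\dd x,\qquad\int_Tv^2\dd x\le C\eta^2\int_\Om|\nabla v|^2\dd x.
\]
Let $\chi(x_1)\in[0,1]$ be a cutoff equal to $0$ for $x_1\le3s/2$ and to $1$ for $x_1\ge2s$. The Faber-Krahn inequality for $\chi v\in H_0^1(\Om)$ gives
\[
\int_\Om v^2\dd x\le\int_Tv^2\dd x+\frac{R^2-r^2}{j_0^2}\int_\Om|\nabla(\chi v)|^2\dd x\le\Big(\frac{R^2-r^2}{j_0^2}+C\eta\Big)\int_\Om|\nabla v|^2\dd x.
\]
Thus $\la_1(\Om)\ge j_0^2/(R^2-r^2)-C\eta>\la$ for small $\eta$.

(iii) Here $U=\log(\rho/r)$, $\la=0$, and $\Theta>0$. For $s$ close to $\sqrt{R^2-r^2}<r/2$, put $\Omo=S(s,R)$, and let the hole be the spiral band
\[
\Omi=\{(s-\eta(t+u))e^{it}:\ 1<t<1+t_0,\ 0<u<1\}.
\]
The condition $|\pa\Omi|_1=2\pi r$ determines $t_0=\pi r/s+O(\eta)>2\pi$. The area $|\Om|=\pi s^2+O(\eta)$ is continuous in $s$, so $\Om\in\K_{r,R}$ for a suitable $s$. Since the band makes a full turn, every point of $\pa\Omo$ is joined to $\pa\Omi$ by a radial segment in $\Om$ of length $O(\eta)$. Hence $\int_{\pa\Omo}v^2\dd S\le C\eta\int_\Om|\nabla v|^2\dd x$ for admissible $v$, and $\la_1(\Om)>0=\la$ for small $\eta$.\qed

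\section{Final remarks}\label{sec:final}

\begin{enumerate}
\item For general radii, we have not determined the set of all $h$ for which \eqref{RFK} holds. It contains $\mathcal O$ and is contained in $\{\Theta\ge0\}$, and the latter inclusion is always strict by Theorem~\ref{thm:counter}(ii). For small holes, its exact description outside the range \eqref{eq:range} is open.

\item The set $\mathcal O$ and the constant $c$ in \eqref{eq:strong} come from compactness and are not explicit. We have not estimated $\tau$. The local behavior at $\Theta=0$ is decided here only under the assumptions of Theorem~\ref{thm:small}.

\item For $\hi\ho\ge0$, Lemma~\ref{lem:glue} and \eqref{eq:web} already give $\J(v)\le0$, and they do not use the length of a Neumann component. This is a short proof of \cite[Theorem~1.2]{ABG} for Lipschitz domains, without the effectless cut.
\end{enumerate}

\end{document}
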